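\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Optimal rates and vacuum in the inviscid limit]{Optimal rates and the role of vacuum in the inviscid limit of the non-homogeneous Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid limit of weak solutions of the non-homogeneous Navier--Stokes system with Navier friction boundary conditions. When the Euler density is positive, the rate of convergence in the energy norm is exactly $\nu^{3/4}$, unless the Euler velocity satisfies the Navier condition. No pointwise bounds on the viscous densities are needed. When the Euler density has vacuum, we prove convergence under a Rayleigh--Taylor condition on the pressure, and we show that it can fail otherwise, even for smooth flows. For a drop with positive pressure whose density vanishes to order $k\ge0$ at its boundary, the optimal rate is $\nu^{(k+3)/(2k+4)}$. The case $k=0$ gives convergence of viscous density patches to the free boundary Euler equations.
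\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and $Q=(0,T)\times\Omega$. The density $\rho^\nu$, velocity $u^\nu$ and pressure $\pi^\nu$ of a non-homogeneous incompressible fluid with viscosity $\nu\in(0,1]$, driven by a force $f^\nu$, obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t(\rho^\nu u^\nu)+\dv(\rho^\nu u^\nu\otimes u^\nu)-\nu\Delta u^\nu+\nabla\pi^\nu=\rho^\nu f^\nu&&\text{in }Q,\\
&\partial_t\rho^\nu+\dv(\rho^\nu u^\nu)=0,\qquad \dv u^\nu=0&&\text{in }Q.
\end{aligned}\right.
\end{equation}
We impose the Navier friction and initial conditions
\begin{equation}\label{BC}
\left\{\begin{aligned}
&u^\nu\cdot n=0,\qquad [D(u^\nu)n+\alpha u^\nu]_{tan}=0&&\text{on }(0,T)\times\partial\Omega,\\
&\rho^\nu(0)=\rho_0^\nu,\qquad(\rho^\nu u^\nu)(0)=\rho_0^\nu u_0^\nu&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
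Here $n$ is the outer normal, $D(v)$ is the symmetric part of $\nabla v$, and $\alpha\geq0$ is the friction coefficient. The expected limit as $\nu\to0$ is the Euler system
\begin{equation}\label{E}
\left\{\begin{aligned}
&\rho(\partial_tu+u\cdot\nabla u)+\nabla\pi=\rho f,\quad \partial_t\rho+u\cdot\nabla\rho=0,\quad\dv u=0\quad\text{in }Q,\\
&u\cdot n=0\ \text{ on }(0,T)\times\partial\Omega,\qquad(\rho,u)(0)=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}

For constant density this limit is well understood. Convergence was proved in \cite{CMR,IP}, and in \cite{BGP,Pa} for friction coefficients with $\nu\alpha\to0$. The boundary layer expansion of Iftimie and Sueur \cite{IS} gives the rate $\nu^{3/4}$ in $L^2$; see also \cite{XX}.

For variable density, Ferreira, Planas and Villamizar-Roa \cite{FPV} constructed weak solutions of \eqref{NS}--\eqref{BC} whose density may vanish and may be unbounded. Their Theorem 3.2 gives the inviscid limit in $L^2$, at the rate $\nu^{1/2}$, under the further assumption that $\rho_0$ and all $\rho_0^\nu$ lie between two positive constants. Later work treats strong solutions with flat boundaries and a vorticity slip condition \cite{CXZ}, Kato's criterion for no-slip walls \cite{SW}, and flows past a small obstacle \cite{HS}. These papers also exclude vacuum. The reason is that the energy estimate contains the product of $\rho^\nu-\rho$ and $u^\nu-u$, while the kinetic energy does not control $u^\nu-u$ where $\rho^\nu=0$.

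Our first aim is to find the true rate for the Euler solutions considered in \cite{FPV}. Theorem \ref{T1} improves $\nu^{1/2}$ to $\nu^{3/4}$ and removes both bounds on $\rho_0^\nu$. It also covers $\nu$-dependent friction with $\nu\alpha\to0$. Theorem \ref{T2} shows that, for fixed $\alpha$ and identical data, \emph{every} weak solution has an error of exact order $\nu^{3/4}$, unless $u$ satisfies the Navier condition. In that case the error is $O(\nu)$.

Our second aim is to decide whether the Euler density may vanish as well. In general it may not: Theorem \ref{T6} gives a $C^\infty$ counterexample in every domain, with zero force. What matters is the pressure. Theorem \ref{T3} proves convergence under a condition of Rayleigh--Taylor type that allows vacuum and discontinuous densities. For a drop whose density behaves like the $k$-th power of the distance to its boundary, Theorem \ref{T4} gives the optimal rate $\nu^{(k+3)/(2k+4)}$ when the pressure is positive. Theorem \ref{T5} shows that the stability estimate fails when the initial pressure is negative at some point, even if Taylor's sign condition holds on the boundary. For $k=0$, Theorem \ref{T4} is an inviscid limit for the density patches of Lions \cite{Li}. This differs from the free surface problem of Masmoudi and Rousset \cite{MR}, because in \eqref{NS} the vacuum still transmits viscous stress.

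We use the relative energy method \cite{Da}, as in \cite{IP,FPV}. The main new ingredient is a potential energy, built from the Euler pressure and carried by the viscous particles, whose derivative cancels the uncontrolled term. Several related ideas are due to others. Comparison of densities through trajectories appears in \cite{FK}, and second order bounds on the pressure in \cite{Br}. A pressure-weighted distance between free boundary flows appears in \cite{IPTT}. Our boundary layer test fields are of Kato's type \cite{Ka}. Ill-posedness of the free boundary problem without Taylor's condition is due to Ebin \cite{Eb}; see also \cite{Ha}.

Some questions remain open. We prove optimality only for fixed $\alpha$, and we do not treat no-slip walls. The negative results use data that depend on $\nu$, as the theorem of \cite{FPV} permits. They do not decide the case of identical data without a sign condition on the pressure.

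Section \ref{S2} sets up the relative energy inequality. Section \ref{S3} treats positive Euler densities, and Section \ref{S4} treats vacuum.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $L^qZ$ for $L^q(0,T;Z(\Omega))$, and $H^1_\sigma$ for the solenoidal $H^1$ fields tangent to $\partial\Omega$. We set $\beta=1+\alpha$ and
\[
\cA(v,\varphi)=2\int_\Omega D(v):D(\varphi)+2\alpha\int_{\partial\Omega}v\cdot\varphi .
\]
The space $Y$ consists of the functions with $\|\phi\|_Y=\|\phi\|_{L^\infty W^{1,\infty}}+\|\partial_t\phi\|_{L^1L^\infty}<\infty$. A dot denotes the derivative $\partial_t+u\cdot\nabla$ along the Euler flow. Constants $C,c>0$ depend only on $\Omega$, $T$ and the Euler flow. They may depend on $\alpha$ only when $\alpha$ is said to be fixed.

\section{Weak solutions and the relative energy inequality}\label{S2}

Let $6\le p\le\infty$, $0\le\rho_0^\nu\in L^p$, $\sqrt{\rho_0^\nu}u_0^\nu\in L^2$ and $f^\nu\in L^1L^{2p/(p-1)}$.

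\begin{definition}\label{Dweak}
A pair $(\rho^\nu,u^\nu)$ is a weak solution of \eqref{NS}--\eqref{BC} if the following hold.
\begin{enumerate}
\item[i)] $0\le\rho^\nu\in L^\infty L^p\cap C([0,T];W^{-1,p})$, $u^\nu\in L^2H^1_\sigma$ and $\sqrt{\rho^\nu}u^\nu\in L^\infty L^2$. The continuity equation holds in distributions, and $\rho^\nu(0)=\rho_0^\nu$.
\item[ii)] For each $\varphi\in Y$ with values in $H^1_\sigma$, and a.e. $t$,
\[
\Big[\int_\Omega\rho^\nu u^\nu\cdot\varphi\Big]_0^t+\nu\int_0^t\cA(u^\nu,\varphi)=\int_0^t\!\!\int_\Omega\rho^\nu\big\{u^\nu\cdot(\partial_t\varphi+u^\nu\cdot\nabla\varphi)+f^\nu\cdot\varphi\big\}.
\]
\item[iii)] For a.e. $t$,
\[
\Big[\frac12\int_\Omega\rho^\nu|u^\nu|^2\Big]_0^t+\nu\int_0^t\cA(u^\nu,u^\nu)\le\int_0^t\!\!\int_\Omega\rho^\nu f^\nu\cdot u^\nu .
\]
\end{enumerate}
The values at time $0$ are those given by the data.
\end{definition}

Weak solutions exist for all such data by \cite[Theorem 2.3]{FPV}. Property ii) follows from the formulation used there by mollifying and truncating $\varphi$ in time.

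\begin{lemma}\label{Lflow}
Each weak solution has a flow $X^\nu(t,a)$, $X^\nu(0,a)=a$, consisting of essentially invertible, measure preserving maps of $\Omega$, with $\rho^\nu(t,X^\nu(t,a))=\rho_0^\nu(a)$. For $\phi\in Y$ and a.e. $a$, the function $t\mapsto\phi(t,X^\nu(t,a))$ is absolutely continuous, with derivative $(\partial_t\phi+u^\nu\cdot\nabla\phi)(t,X^\nu(t,a))$.
\end{lemma}

\begin{proof}
The flux of $u^\nu$ through each component of $\partial\Omega$ is zero. So $u^\nu$ extends to a compactly supported solenoidal field in $L^2(0,T;H^1(\R^3))$. By DiPerna and Lions \cite{DL}, such a field has an essentially invertible, measure preserving flow. Moreover, solutions of its continuity equation in $L^\infty(0,T;L^2)$ are unique and are transported by that flow.

Let $d=\dist(\cdot,\partial\Omega)$. Hardy's inequality gives $u^\nu\cdot\nabla d/d\in L^2$ near $\partial\Omega$. Cutting off test functions there, we find that $1_\Omega$ and $\rho^\nu1_\Omega$ solve the continuity equation in $\R^3$. Hence the flow preserves $\Omega$ and transports $\rho^\nu$. The chain rule follows by mollifying $\phi$, since the flow preserves measure.
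\end{proof}

\begin{definition}\label{DE}
Let $f\in L^1L^\infty$ and $0\le\rho_0\in L^\infty$, $\rho_0\not\equiv0$. A triple $(\rho,u,\pi)$ is an Euler flow if $u\in Y$ has values in $H^1_\sigma$, its flow $X$ satisfies $\rho(t,X(t,a))=\rho_0(a)$, and
\[
\nabla\pi=\rho g,\qquad\text{where }g=f-\dot u .
\]
\end{definition}

Given an Euler flow and a weak solution, put $w=u^\nu-u$ and
\begin{gather*}
e(t)=\|\sqrt{\rho^\nu}\,w(t)\|_2,\qquad \bar e(t)=\esssup_{(0,t)}e,\qquad e_*=\bar e(T),\\
z(t)=\|\sqrt{\rho_0^\nu}\,(X^\nu-X)(t)\|_2 .
\end{gather*}
The distance between the data is
\[
\delta=\|\sqrt{\rho_0^\nu}(u_0^\nu-u_0)\|_2+\|\sqrt{\rho_0^\nu}-\sqrt{\rho_0}\|_2+\int_0^T\|\sqrt{\rho^\nu}(f^\nu-f)\|_2\,dt .
\]
The last term is at most $\|\rho_0^\nu\|_p^{1/2}\|f^\nu-f\|_{L^1L^{2p/(p-1)}}$. The next lemma shows that convergence of the velocity implies convergence of the density.

\begin{lemma}\label{Ldens}
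We have $z(t)\le C\int_0^te$. If $\delta+e_*\to0$ along a family of weak solutions, then $\sup_t\|\sqrt{\rho^\nu}-\sqrt\rho\|_2\to0$. If $\rho_0$ is Lipschitz and $\inf\rho_0>0$, then $\|\sqrt{\rho^\nu}-\sqrt\rho\|_2\le C(\delta+z)$.
\end{lemma}

\begin{proof}
Since $|\partial_t(X^\nu-X)|\le|w(t,X^\nu)|+C|X^\nu-X|$, the first claim follows from Gronwall's lemma. Next, $\|\sqrt{\rho_0}(X^\nu-X)\|_2\le z+C\delta$ and
\[
\|\sqrt{\rho^\nu}-\sqrt\rho\|_2\le\delta+I,\qquad I=\|\sqrt\rho(t,X)-\sqrt\rho(t,X^\nu)\|_2 .
\]
This gives the last claim. In general both flows preserve measure, so
\[
I^2=2\int_\Omega\sqrt{\rho_0}\,\big(\sqrt\rho(t,X)-\sqrt\rho(t,X^\nu)\big)\le C\|\sqrt{\rho_0}-\psi\|_2+C\|\nabla\psi\|_\infty(z+\delta)
\]
for every Lipschitz $\psi$. To see the inequality, replace $\sqrt\rho$ by the transport of $\psi$ by $u$. The second claim follows by density.
\end{proof}

We shall use Korn's inequality in the form
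$\|v\|_{H^1}\le C_m(\|D(v)\|_2+\|v\|_{L^2(O)})$
for measurable $O\subset\Omega$ with $|O|\ge m>0$; see \cite[Theorem 10.17]{FN}. There is $\delta_0>0$ such that $\delta\le\delta_0$ implies $|\{\rho_0^\nu\ge c\}|\ge c$, and this property is transported by $X^\nu$. Hence, for $\delta\le\delta_0$,
\begin{equation}\label{korn}
\cD:=\nu\|w\|_{H^1}^2+\nu\beta\|w\|_{L^2(\partial\Omega)}^2\le C\big(\nu\cA(w,w)+e^2\big).
\end{equation}

\begin{proposition}\label{Prel}
Let $\lambda\ge\delta$, let $\kappa\ge0$ satisfy $\int_0^T\kappa\le C$, and let $\cH\ge0$ be a bounded function of time. Suppose that for a.e. $t$
\begin{equation}\label{B}
\cH(t)+\int_0^t\!\!\int_\Omega\rho^\nu g\cdot w\le C\lambda(\lambda+\bar e(t))+\int_0^t\kappa\,(\bar e^2+\cH).
\end{equation}
Then
\begin{equation}\label{concl}
e_*^2+\esssup\cH+\nu\int_0^T\cA(w,w)\le C(\lambda^2+\beta\nu).
\end{equation}
The term $\beta\nu$ can be omitted if, in addition, $\delta\le\delta_0$ and
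\begin{equation}\label{V}
\nu|\cA(u,w)|\le C(\lambda+\cH^{1/2})(e+\cD^{1/2})\quad\text{for a.e. }t.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lflow} to $u\cdot\varphi$, integrate against $\rho_0^\nu$, and subtract the result from Definition \ref{Dweak} ii). Since $\dot u=f-g$, we get
\begin{multline}\label{W}
\Big[\int_\Omega\rho^\nu w\cdot\varphi\Big]_0^t+\nu\int_0^t\cA(u^\nu,\varphi)\\
=\int_0^t\!\!\int_\Omega\rho^\nu\big\{w\cdot(\dot\varphi+w\cdot\nabla\varphi)+(g+f^\nu-f-w\cdot\nabla u)\cdot\varphi\big\}.
\end{multline}
Write $\frac12|w|^2=\frac12|u^\nu|^2-w\cdot u-\frac12|u|^2$. For these three terms use, respectively, the energy inequality, \eqref{W} with $\varphi=u$, and Lemma \ref{Lflow}. This gives
\[
\frac{e(t)^2}2+\nu\int_0^t\cA(u^\nu,w)\le\frac{\delta^2}2+\int_0^t\!\!\int_\Omega\rho^\nu(g+f^\nu-f-w\cdot\nabla u)\cdot w .
\]
Adding \eqref{B}, we obtain
\begin{multline*}
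\frac{e(t)^2}2+\cH(t)+\nu\int_0^t\cA(w,w)\\
\le C\lambda(\lambda+\bar e(t))+\int_0^t(C+\kappa)(\bar e^2+\cH)+\nu\int_0^t|\cA(u,w)| .
\end{multline*}
We always have $|\cA(u,w)|\le\frac12\cA(w,w)+C\beta$. Under \eqref{V}, inequality \eqref{korn} gives instead $\nu|\cA(u,w)|\le\frac\nu2\cA(w,w)+C(\lambda^2+e^2+\cH)$. In either case, take the essential supremum over $(0,t)$, absorb $\lambda\bar e$ by Young's inequality, and apply Gronwall's lemma.
\end{proof}

Finally, let $r$ be a smooth defining function of a smooth bounded region $\{r>0\}$ with boundary $\Gamma$. Integration along the gradient lines of $r$ gives, for small $h>0$,
\begin{gather}
\int_\Gamma|v|+\frac1h\int_{0<r<h}|v|\le\frac Ch\int_{h<r<2h}|v|+Ch^{1/2}\|\nabla v\|_2,\label{L1}\\
\|v\|_{L^2(0<r<2h)}\le Ch^{1/2}\|v\|_{L^2(\Gamma)}+Ch\|\nabla v\|_2\le Ch^{1/2}\|v\|_{H^1}.\label{L2}
\end{gather}

\section{Vanishing viscosity limit for a positive Euler density}\label{S3}

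In this section the Euler flow satisfies
\begin{equation}\label{H}
\rho_0\in W^{1,\infty}(\Omega),\qquad\rho_0\ge\rho_*>0,\qquad u\in L^\infty H^2 .
\end{equation}
This includes the local solutions of Valli and Zaj\k{a}czkowski \cite{VZ} used in \cite{FPV}, for which $\rho_0,u_0\in W^{2,q}$ and $f\in L^1W^{2,q}$ with $q>3$. The pressure of these solutions need not be differentiable in time, so we introduce
\[
\omega(s)=\inf_{\phi\in Y}\big\{\|\nabla(\pi-\phi)\|_{L^1L^2}+(s\|\phi\|_Y)^{1/2}\big\},\qquad s\ge0.
\]
Since $Y$ is dense in $L^1H^1$, we have $\omega(s)\to\omega(0)=0$ as $s\to0$.

\begin{theorem}\label{T1}
Assume \eqref{H}, and let $S=\{\rho_0^\nu<\rho_*/2\}$, so that $|S|\le C\delta^2$. For every $\alpha\ge0$, every weak solution satisfies
\[
e_*+\sup_t\|\sqrt{\rho^\nu}-\sqrt\rho\|_2\le C\Big(\delta+\omega(|S|)+\min\big\{\beta\nu^{3/4},(\beta\nu)^{1/2}\big\}\Big).
\]
In particular, the left side tends to zero whenever $\delta\to0$, $\nu\to0$ and $\nu\alpha\to0$.
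\end{theorem}

\begin{remark}
If $\rho_*\le\rho_0^\nu\le\rho^*$, as in \cite{FPV}, then $S$ is empty and the left side is equivalent to $\|u^\nu-u\|_{L^\infty L^2}+\|\rho^\nu-\rho\|_{L^\infty L^2}$. The term $\omega(|S|)$ can also be dropped if $\pi\in Y$, since then $\omega(|S|)\le C\delta$. For the solutions of \cite{VZ} this holds when $\partial_tf\in L^1W^{1,q}$, as one sees by differentiating in time the Neumann problem for $\pi$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\phi\in Y$ and put
\[
\lambda=\delta+\|\nabla(\pi-\phi)\|_{L^1L^2}+(|S|\,\|\phi\|_Y)^{1/2}+\min\{\beta\nu^{3/4},(\beta\nu)^{1/2}\}.
\]
By Lemma \ref{Ldens}, it suffices to prove $e_*\le C\lambda$ with $C$ independent of $\phi$. We apply Proposition \ref{Prel} with $\cH=0$.

\textbf{Step 1: The pressure term.} Let $S_t=X^\nu(t,S)$. Since $\rho g=\nabla\pi$ and $\int_\Omega\nabla\phi\cdot w=0$,
\begin{align*}
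\int_\Omega\rho^\nu g\cdot w={}&\int_{\Omega\setminus S_t}(\rho^\nu-\rho)g\cdot w+\int_{S_t}\rho^\nu g\cdot w\\
&+\int_{\Omega\setminus S_t}\nabla(\pi-\phi)\cdot w-\int_{S_t}\nabla\phi\cdot w .
\end{align*}
Outside $S_t$ we have $\rho^\nu\ge\rho_*/2$, and therefore $|\rho^\nu-\rho|\le C\sqrt{\rho^\nu}\,|\sqrt{\rho^\nu}-\sqrt\rho|$. By Lemma \ref{Ldens}, the first three terms are bounded by
\[
C\|g\|_\infty(\delta+z)e+C\|\nabla(\pi-\phi)\|_2\,e .
\]
The energy gives no bound on $w$ in $S_t$, but the last term is nearly a time derivative. By Lemma \ref{Lflow},
\[
\Big|\int_0^t\!\!\int_{S_s}\nabla\phi\cdot w\Big|=\Big|\Big[\int_{S_s}\phi\Big]_{s=0}^{s=t}-\int_0^t\!\!\int_{S_s}\dot\phi\,\Big|\le C|S|\,\|\phi\|_Y .
\]
Thus \eqref{B} holds with $\kappa=C\|g\|_\infty$.

\textbf{Step 2: The viscous term.} Put $h=\nu^{1/2}$. If $\beta h\ge1$, or $\delta>\delta_0$, or $h$ is bounded below, then $\beta\nu\le C\lambda^2$ and \eqref{concl} suffices. In the remaining case we prove \eqref{V}. Green's formula gives
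\begin{equation}\label{green}
\cA(u,\varphi)=\int_{\partial\Omega}J\cdot\varphi-\int_\Omega\Delta u\cdot\varphi,\qquad J=2[D(u)n+\alpha u]_{tan},
\end{equation}
for $\varphi\in H^1_\sigma$, and $|J|\le C\beta$. Splitting $\Omega$ into $S_t$ and its complement, and using $H^1\subset L^6$, we get
\begin{equation}\label{int}
\nu\|w\|_2\le C\nu e+C\nu^{1/2}|S|^{1/3}\cD^{1/2}\le C(\nu+\delta)(e+\cD^{1/2}).
\end{equation}
Here we used $\nu^{1/2}|S|^{1/3}\le\nu^{3/2}+|S|^{1/2}$.

Let $r$ be a defining function of $\Omega$. By \eqref{L2} and $\beta h<1$, we have $\|w\|^2_{L^2(r<2h)}\le C\cD/(\beta h)$. The same splitting then gives
\[
\int_{r<2h}|w|\le Ch^{1/2}e+C|S|^{1/2}\big(\cD/(\beta h)\big)^{1/2}.
\]
Inserting this in \eqref{L1}, we obtain
\[
\nu\beta\int_{\partial\Omega}|w|\le C\beta\nu^{3/4}(e+\cD^{1/2})+C(\beta h|S|)^{1/2}\cD^{1/2}\le C\lambda(e+\cD^{1/2}).
\]
Together with \eqref{green} and \eqref{int}, this proves \eqref{V}.
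\end{proof}

We now show that the rate is attained.

\begin{theorem}\label{T2}
Assume \eqref{H}, fix $\alpha\ge0$, and let $J$ be as in \eqref{green}. For all small $\nu$, every weak solution with $\delta=0$ satisfies
\[
e_*\le C\nu\quad\text{if }J\equiv0,\qquad\qquad c\nu^{3/4}\le e_*\le C\nu^{3/4}\quad\text{if }J\not\equiv0 .
\]
\end{theorem}

For the solutions of \cite{VZ}, the second case occurs whenever $u_0$ violates the Navier condition. The lower bound rests on the next lemma, which does not require \eqref{H} and will be used again in Section \ref{S4}.

\begin{lemma}\label{Llow}
Fix $\alpha$. Let $r\in C^\infty(\overline Q)$ satisfy $|\dot r|\le C|r|$, and let $\nabla r\ne0$ on $\Gamma_t=\{r(t,\cdot)=0\}$. Assume that $\Gamma_t=\partial\Omega$ for all $t$, or that $\Gamma_t\subset\Omega$ for all $t$. Suppose that
\[
\cA(u,\varphi)=\int_{\Gamma_t}J\cdot\varphi+\int_\Omega\Psi\cdot\varphi\qquad(\varphi\in H^1_\sigma),
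\]
where $J$ is bounded, $J_{tan}\not\equiv0$ and $\Psi\in L^\infty L^2$. Then for small $\ell>0$ there is a field $\varphi$ supported in $\{|r|<\ell\}$, with $|\varphi|\le C$ and $|\varphi\cdot\nabla r|\le C\ell$, such that every weak solution with $\delta=0$ satisfies
\begin{equation}\label{low}
c\nu\le C\nu\Big(\frac1\ell\int_0^T\cA(w,w)\Big)^{1/2}+Cm^{1/2}e_*+\frac{Ce_*^2}{\ell}+\Big|\int_Q(\rho^\nu-\rho)g\cdot\varphi\Big|.
\end{equation}
Here $m=\esssup_t\int_{|r|<\ell}\rho^\nu$.
\end{lemma}

\begin{proof}
Choose $b\in C_c^\infty((0,T)\times\overline\Omega)$ with $\int_0^T\!\int_{\Gamma_t}J\cdot(\nabla r\times b)>0$. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$, and put
\[
\varphi=\curl\big(\ell\chi(r/\ell)\,b\big)=\chi'(r/\ell)\nabla r\times b+\ell\chi(r/\ell)\curl b .
\]
This field takes values in $H^1_\sigma$, equals $\nabla r\times b$ on $\Gamma_t$, and has the stated bounds. Since $|\dot r|\le C|r|$, it also satisfies $|\dot\varphi|+\ell|\nabla\varphi|\le C$. For small $\ell$ it follows that $\int_0^T\cA(u,\varphi)\ge c$ and $\cA(\varphi,\varphi)\le C/\ell$. Now use $\varphi$ in \eqref{W}. Write $\cA(u^\nu,\varphi)=\cA(u,\varphi)+\cA(w,\varphi)$ and note that $\int_\Omega\rho g\cdot\varphi=0$. The Cauchy--Schwarz inequality gives \eqref{low}.
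\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $|S|=0$, so Step 1 above gives \eqref{B} with $\cH=0$ and any $\lambda\ge0$. If $J\equiv0$, then \eqref{green} and \eqref{int} give \eqref{V} with $\lambda=\nu$.

Let $J\not\equiv0$. The proof of Theorem \ref{T1} gives the upper bound, and also $\int_0^T\cA(w,w)\le C\nu^{1/2}$. Apply Lemma \ref{Llow} with $r$ a defining function of $\Omega$ and $\ell=M\nu^{1/2}$. The first term on the right of \eqref{low} is at most $C\nu M^{-1/2}$, and we fix $M$ so large that it is absorbed. We have $m\le C\ell$. By Lemma \ref{Ldens}, the last term is at most $C\ell^{1/2}e_*$. Thus $\nu\le C(\nu^{1/4}e_*+\nu^{-1/2}e_*^2)$, which forces $e_*\ge c\nu^{3/4}$.
\end{proof}

\section{Vanishing viscosity limit in the presence of vacuum}\label{S4}

We now drop \eqref{H}. The condition that replaces it says that the pressure is smallest in the vacuum, and is semiconvex with a constant proportional to the density.

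\begin{definition}\label{DRT}
Consider an Euler flow with $u\in L^\infty W^{2,\infty}$ and with $g$ and $\pi$ Lipschitz on $Q$. It satisfies the Rayleigh--Taylor condition if there are $K,\Lambda\ge0$ such that, for a.e. $t$, both $\phi=\pi(t)$ and $\phi=\Lambda\pi(t)-\dot\pi(t)$ obey
\begin{equation}\label{RT}
\begin{gathered}
0\le\phi(y)\le K\rho(t,y),\\
\phi(x)\ge\phi(y)+\nabla\phi(y)\cdot(x-y)-K\rho(t,y)|x-y|^2
\end{gathered}
\end{equation}
for a.e. $y\in\Omega$ and all $x\in\Omega$.
\end{definition}

The function $\dot\pi(t)$ is Lipschitz. Indeed, differentiating $\nabla\pi=\rho g$ and using $\dot\rho=0$ gives, in distributions,
\begin{equation}\label{pidot}
\partial_i\dot\pi=\rho\,(\dot g_i+\partial_iu\cdot g).
\end{equation}

\begin{theorem}\label{T3}
Under the Rayleigh--Taylor condition, for every $\alpha\ge0$, every weak solution satisfies
\[
e_*\le C\big(\delta+(\beta\nu)^{1/2}\big).
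\]
If $\delta+\beta\nu\to0$, then also $\sup_t\|\sqrt{\rho^\nu}-\sqrt\rho\|_2\to0$.
\end{theorem}

\begin{remark}
Condition \eqref{RT} is trivial when $\pi=0$. It also holds for a fluid at rest under gravity, with $f=-e_3$ and $\rho=\varrho(x_3)$, whenever $e^{-Ks}\varrho(s)$ is nonincreasing for some $K$. Here one takes $\pi$ to vanish at the top of $\Omega$. Thus any bounded stable stratification is allowed, including jumps and vacuum. Moving free boundaries are treated below.
\end{remark}

The proof replaces the $L^2$ distance between the densities by a potential energy. To each particle $a$ we attach a function $L(t,\cdot,a)$ that touches the pressure from below at $X(t,a)$.

\begin{lemma}\label{Lpot}
Let $g$ be bounded, and let $\pi$ be Lipschitz on $Q$ with $0\le\pi\le C\rho$ and $\dot\pi\le C\pi$. Let $L(t,x,a)$ be a finite sum of products $A(t,x)B(t,a)$, where $A$ is Lipschitz and $B$ is bounded, measurable and uniformly Lipschitz in $t$. Put $G=\pi(t,x)-L$ and $y=X(t,a)$. Suppose that $G(0,a,a)=0$ and that, for $(t,x)$ and $(t,a)$ outside null subsets of $Q$,
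\begin{equation}\label{G}
\begin{gathered}
G\ge0,\qquad|\nabla_xL-\rho_0(a)g(t,x)|\le C\rho_0(a)|x-y|,\\
\dot G\le CG+C\rho_0(a)|x-y|^2 .
\end{gathered}
\end{equation}
The dot acts on $(t,x)$, with $a$ fixed. Let $S=\{\rho_0^\nu<\rho_0/2\}$. Then \eqref{B} holds with any $\lambda\ge\delta$ and
\begin{equation}\label{Hdef}
\cH(t)=\int_{\Omega\setminus S}G(t,X^\nu(t,a),a)\,da+\int_S\pi(t,X^\nu(t,a))\,da .
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma_0=|\sqrt{\rho_0^\nu}-\sqrt{\rho_0}|$. On $S$ we have $\sqrt{\rho_0}\le C\sigma_0$, so $\cH(0)\le C\delta^2$. In what follows, functions of $x$ are evaluated at $X^\nu(t,a)$ and integrals are taken in $a$. Lemma \ref{Lflow} and $\int_\Omega w\cdot\nabla\pi=0$ give
\[
\cH'+\int_\Omega\rho_0^\nu g\cdot w=\int_{\Omega\setminus S}\dot G+\int_S\dot\pi+\int_{\Omega\setminus S}(\rho_0^\nu g-\nabla_xL)\cdot w+\int_S\rho_0^\nu g\cdot w .
\]
Outside $S$ we have $\rho_0\le2\rho_0^\nu$, and hence
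\[
|\rho_0^\nu g-\nabla_xL|\le C\sqrt{\rho_0^\nu}\,\big(\sigma_0+\sqrt{\rho_0^\nu}\,|X^\nu-X|\big).
\]
On $S$ we have $\rho_0^\nu\le C\sqrt{\rho_0^\nu}\,\sigma_0$. So the right side of the identity is at most $C\cH+Cz^2+C(\delta+z)e$. Integrate in time and use $z\le C\bar e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
With $y=X(t,a)$, take
\[
L=\pi(t,y)+\rho_0(a)\big\{g(t,y)\cdot(x-y)-K|x-y|^2\big\}.
\]
Then $G(0,a,a)=0$, and $G\ge0$ by \eqref{RT}. The gradient bound in \eqref{G} holds because $g$ is Lipschitz. Since $\partial_ty=u(t,y)$,
\[
\dot L=\dot\pi(y)+\rho_0(a)\big\{\dot g(y)\cdot(x-y)+(g(y)-2K(x-y))\cdot(u(x)-u(y))\big\}.
\]
By \eqref{pidot} and Taylor's formula for $u$, it follows that
\[
\dot G=\dot\pi(x)-\dot\pi(y)-\nabla\dot\pi(y)\cdot(x-y)+O\big(\rho_0(a)|x-y|^2\big).
\]
Now \eqref{RT} for $\Lambda\pi-\dot\pi$ gives $\dot G\le\Lambda G+C\rho_0(a)|x-y|^2$. The theorem follows from Lemma \ref{Lpot}, Proposition \ref{Prel} and Lemma \ref{Ldens}.
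\end{proof}

We turn to flows with a smooth vacuum boundary. We write $s_+^0=1_{\{s>0\}}$.

\begin{definition}\label{Ddrop}
A drop of order $k\in[0,\infty)$ is an Euler flow such that $u,f\in C^\infty(\overline Q)$, $u=0$ near $\partial\Omega$, and
\[
\rho=\mu\,r_+^k,\qquad\pi=\theta\,r_+^{k+1},\qquad r,\mu,\theta\in C^\infty(\overline Q),\quad\mu>0 .
\]
We require $\dot r=0$ in $\Omega_t=\{r(t,\cdot)>0\}$, $\nabla r\ne0$ on $\Gamma_t=\{r(t,\cdot)=0\}$, and $r<0$ on $\partial\Omega$.
\end{definition}

Consider a smooth solution of the free boundary Euler equations without surface tension, whose fluid region stays inside $\Omega$ and has connected complement in $\Omega$. After $u$ is extended to the vacuum, it is a drop of order $0$. Taylor's sign condition says that $\theta>0$ on $\Gamma_t$.

Fix $\alpha$. Let $U(t)$ minimize $\cA(U,U)$ among the fields of $H^1_\sigma$ equal to $u(t)$ on $\Omega_t$. In the vacuum, $U$ solves the stationary Stokes system with some pressure $q$, with $U=u$ on $\Gamma_t$ and the Navier conditions on $\partial\Omega$. By elliptic regularity for these boundary conditions \cite{SS}, $U$ and $q$ are smooth up to the boundary of the vacuum. They are smooth in $t$ as well, since pulling back by $X$ gives problems on a fixed domain that depend smoothly on $t$. Green's formula gives
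\begin{equation}\label{green2}
\cA(U,\varphi)=\int_{\Gamma_t}J\cdot\varphi-\int_{\Omega_t}\Delta u\cdot\varphi\qquad(\varphi\in H^1_\sigma).
\end{equation}
Here $J=2(D(u)-D(U))n+qn$ is the jump of stress, with $D(U)$ taken from the vacuum side and $n$ the outer normal of $\Omega_t$.

\begin{theorem}\label{T4}
Fix $\alpha\ge0$. Consider a drop of order $k$ with $\theta>0$ on $\overline{\Omega_t}$ for all $t\in[0,T]$, and put $\gamma=(k+3)/(2k+4)$. Every weak solution satisfies
\[
e_*\le C(\delta+\nu^\gamma).
\]
If $J_{tan}\not\equiv0$, then for small $\nu$ every weak solution with $\delta=0$ satisfies $e_*\ge c\nu^\gamma$.
\end{theorem}

\begin{remark}\label{Rex}
Let $\Omega_t$ be a fixed ball $\{|x|<R\}$ with closure in $\Omega$. Take $r=R^2-|x|^2$ and $\mu=\theta=1$, with $u=e_3\times x$ in the ball and $f=u\cdot\nabla u-2(k+1)x$. If $\alpha>0$, then \eqref{green2} gives $\int_{\Gamma_t}J\cdot u=\cA(U,U)>0$. Since $u$ is tangent to $\Gamma_t$, we have $J_{tan}\not\equiv0$. So the rate is attained for every $k$.

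Drops with $\theta>0$ satisfy the Rayleigh--Taylor condition. Indeed, both functions in Definition \ref{DRT} have the form $P_+^{k+1}$, with $P$ a smooth positive multiple of $r$, and $s\mapsto s_+^{k+1}$ is convex and nondecreasing. Letting $k\to\infty$ shows that the exponent $1/2$ in Theorem \ref{T3} cannot be increased.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T4}]
\textbf{Step 1: Change of the velocity in the vacuum.} The triple $(\rho,U,\pi)$ is also an Euler flow, and $|U-u|\le C\dist(\cdot,\Omega_t)$. For either flow,
\[
\int_\Omega\rho^\nu\dist(\cdot,\Omega_t)^2\le z^2+C\delta^2\le C(e_*+\delta)^2 .
\]
Hence replacing $u$ by $U$ changes $\delta$ and $e_*+\delta$ by bounded factors only. From now on we write $u$ for $U$.

The field $(1,u)$ is tangent to the hypersurface $\{r=0\}$, so $\dot u$ is continuous across it. Therefore $g$ is Lipschitz. Also $\dot r=0$ for $r\ge0$, and $|\dot r|\le C|r|$ everywhere. After modifying $\theta$ in the vacuum, we may assume $\theta>0$ on $\overline Q$.

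\textbf{Step 2: The potential energy.} Put $F(s)=s_+^{k+1}$, $F'(s)=(k+1)s_+^k$ and $\sigma=r(0,a)$. Take
\[
L=\theta(t,x)\big\{F(\sigma)+F'(\sigma)(r(t,x)-\sigma)\big\}.
\]
Then $G=\theta E(r,\sigma)$, where
\[
E(r,\sigma)=\int_\sigma^r(F'(s)-F'(\sigma))\,ds\ge0 .
\]
Clearly $G(0,a,a)=0$. If $\sigma\le0$, then $L=0$ and $\rho_0(a)=0$. If $\sigma>0$, then $r(t,y)=\sigma$. In this case the field $\nabla_xL-\rho_0(a)g$ vanishes at $x=y$, and its Lipschitz constant is at most $C\sigma^k\le C\rho_0(a)$. Next,
\[
\dot G=\dot\theta E+\theta\,(F'(r)-F'(\sigma))\,\dot r .
\]
The last term is nonzero only if $r<0<\sigma$, and then it is at most $CF'(\sigma)|r|\le CE$. Finally, $0\le\pi\le C\rho$ and $\dot\pi=(\dot\theta/\theta)\pi$. So Lemma \ref{Lpot} applies.

Let $V_t=\{x\in\Omega_t:\rho^\nu<\frac14(\min\mu)\,r^k\}$. We claim that
\begin{equation}\label{bad}
\int_{V_t}r^{k+1}\le C\cH .
\end{equation}
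Let $X^\nu(t,a)\in V_t$. If $a\in S$, the integrand in \eqref{Hdef} is $\pi\ge cr^{k+1}$. If $a\notin S$, then $F'(\sigma)\le F'(r)/2$, so that
\[
E(r,\sigma)\ge\int_0^r\big(F'(s)-F'(r)/2\big)_+\,ds=cr^{k+1}.
\]
This proves \eqref{bad}.

\textbf{Step 3: The upper bound.} Put $h=\nu^{1/(k+2)}$, so that $\nu^\gamma=h^{(k+3)/2}$. By \eqref{concl}, we may assume that $\delta\le\delta_0$ and that $h$ is small. From \eqref{green2} and \eqref{L1},
\[
|\cA(u,w)|\le\frac Ch\int_{h<r<2h}|w|+C\int_{r>h}|w|+Ch^{1/2}\|w\|_{H^1}.
\]
In $\{r>h\}\setminus V_t$ we have $\rho^\nu\ge ch^k$. By \eqref{bad}, $|V_t\cap\{r>h\}|\le C\cH h^{-k-1}$. Using \eqref{L2} on the layer, we obtain
\[
|\cA(u,w)|\le Ch^{-(k+1)/2}e+C\big(h^{-(k+2)/2}\cH^{1/2}+h^{1/2}\big)\|w\|_{H^1}.
\]
Multiplication by $\nu=h^{k+2}$ gives \eqref{V} with $\lambda=\delta+\nu^\gamma$. Proposition \ref{Prel} yields the upper bound. When $\delta=0$, it also yields
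\begin{equation}\label{apriori}
z^2+\cH\le Ch^{k+3},\qquad\int_0^T\cA(w,w)\le Ch .
\end{equation}

\textbf{Step 4: The lower bound.} Let $\delta=0$, so that $|S|=0$. Apply Lemma \ref{Llow} with $\ell=Mh$. By \eqref{apriori}, the first term on the right of \eqref{low} is absorbed once $M\geq1$ is fixed large enough.

To estimate the density in the layer, we use the inequality
\[
s|F'(\sigma)-F'(r)|\le E(r,\sigma)+s\big(F'(r+s)-F'(r-s)\big),\qquad s>0 .
\]
It is trivial if $|\sigma-r|\le s$. Otherwise it follows by keeping, in the integral that defines $E$, only the interval of length $s$ next to $r$. Regard $\sigma$ and $y$ as functions of $x=X^\nu(t,a)$, and take $s=h^{3/2}$. The coarea formula gives
\[
\int_{|r|<\ell}|F'(\sigma)-F'(r)|\,dx\le C(\cH/s+s\ell^k)\le Ch^{k+3/2}.
\]
Since $\rho^\nu=\mu(t,y)\sigma_+^k$, it follows that $m\le Ch^{k+1}$ and
\[
\int_{|r|<\ell}|\rho^\nu-\rho|\le Ch^{k+3/2}+C\int_{|r|<\ell}\rho^\nu|x-y|\le Ch^{k+3/2}+Cm^{1/2}z\le Ch^{k+3/2}.
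\]
On $\Gamma_t$ we have $g=(k+1)\theta\mu^{-1}\nabla r$, and $g$ is Lipschitz. Hence $|g\cdot\varphi|\le C\ell$, and the last term of \eqref{low} is $O(h^{k+5/2})=o(\nu)$. We conclude that
\[
\nu\le C\big(h^{(k+1)/2}e_*+e_*^2/h\big)=C\nu\big(e_*\nu^{-\gamma}+(e_*\nu^{-\gamma})^2\big).
\]
Therefore $e_*\ge c\nu^\gamma$.
\end{proof}

The positivity of the pressure inside the drop cannot be replaced by Taylor's condition alone.

\begin{theorem}\label{T5}
Fix $\alpha\ge0$, and consider a drop with $\pi(0,x_0)<0$ at some point $x_0$. For every $N>0$ there are $c_N>0$ and, for all small $\nu$, weak solutions such that
\[
e_*\ge N\delta+c_N .
\]
In particular, no estimate of the form $e_*\le C\delta+o(1)$ holds as $\nu\to0$.
\end{theorem}

The theorem applies with any $t_0<T$ as the initial time. So for drops, the sign of $\theta$ decides whether such an estimate holds, apart from the borderline case $\min\theta=0$.

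\begin{proof}
We open a cavity around $x_0$ and join it to the vacuum by a thin channel. Take $x_0=0$, write $\pi_0=\pi(0)$ and $g_0=g(0)$, and put $\|v\|_*=\|\sqrt{\rho_0}\,v\|_2$. The quotient $\pi_0/\rho_0$ is Lipschitz on $\Omega_0$. Call its value at the origin $-\varsigma$, so that $\varsigma>0$.

\textbf{Step 1: A modified pressure.} For small $R>0$ put
\[
\xi=\varsigma R\frac{x}{|x|^3}1_{\{|x|\ge R\}},\qquad P_0=\pi_0\Big(1-\frac R{|x|}\Big)_+ .
\]
In $\Omega_0$, the field $\xi-g_0+\nabla P_0/\rho_0$ equals $-g_0$ for $|x|<R$. For $|x|>R$ it equals
\[
-g_0\frac R{|x|}+\Big(\frac{\pi_0}{\rho_0}+\varsigma\Big)\frac{Rx}{|x|^3}.
\]
In both cases it is $O(R/|x|)$.

Let $\mathcal L$ be a closed half-line from the origin. It has zero capacity, so there are smooth functions $\zeta$, equal to $1$ near $\mathcal L\cap\overline\Omega$, with arbitrarily small $H^1(\Omega)$ norm. Since $|P_0|+|\nabla P_0|\le C_R\rho_0$, we can choose $\zeta$ so that $P=(1-\zeta)P_0$ satisfies
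\begin{equation}\label{cav}
\|\xi-g_0+\nabla P/\rho_0\|_*\le C_1R,\qquad\text{while}\qquad\|\xi\|_*\ge c_1R^{1/2}.
\end{equation}
The constants $C_1,c_1$ do not depend on $R$. Fix $R$ with $c_1R^{1/2}>2NC_1R$, and fix $\zeta$.

\textbf{Step 2: A modified flow.} For small $\eta>0$ let
\[
O_\eta=\{R-\eta<|x|<R\}\cup\{x\in\Omega:|x|\ge R,\ \angle(x,\mathcal L)<\eta\}.
\]
Then $P=0$ on $O_\eta$. On the contractible set $\R^3\setminus\mathcal L$ we can write $x/|x|^3=\curl b$. Fix a neighbourhood $\Omega'\Subset\Omega$ of $\overline{\Omega_0}$. Choose $\psi\in C_c^\infty(\Omega\setminus\mathcal L)$ that vanishes on $\{|x|\le R-\eta\}$ and equals $1$ near $\{x\in\overline{\Omega'}:|x|\ge R\}\setminus O_\eta$.

Let $\Phi_s$ be the flow of $\curl(\varsigma R\psi b)$. Let $a\in\Omega_0\setminus O_\eta$, and let $s\ge0$ be small, independently of $\eta$. Then $\Phi_s(a)=a$ if $|a|<R$, and $\Phi_s(a)=(1+3\varsigma Rs/|a|^3)^{1/3}a$ if $|a|\ge R$.

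Put $\tilde X(t,a)=X(t,\Phi_{t^2/2}(a))$. This is a smooth volume preserving flow, equal to the identity near $\partial\Omega$. Its velocity $\tilde u$ satisfies $\tilde u(0)=u_0$. Define $\tilde\rho$ and $\tilde\pi$ by
\[
\tilde\rho(t,\tilde X)=\rho_01_{\Omega\setminus O_\eta},\qquad\tilde\pi(t,\tilde X)=P .
\]
Then $|\nabla\tilde\pi|\le C\tilde\rho$ for small $t$. By the explicit form of $\Phi_s$, the following expansions hold on $\Omega_0\setminus O_\eta$, uniformly in $\eta$:
\begin{equation}\label{exp}
\begin{gathered}
(\tilde u-u)(t,\tilde X)=t\xi+O(t^2),\qquad\partial_t^2\tilde X-f(t,\tilde X)=\xi-g_0+O(t),\\
\nabla\tilde\pi(t,\tilde X)=\nabla P+O(t)\rho_0 .
\end{gathered}
\end{equation}

\textbf{Step 3: The viscous solutions.} On a short interval $(0,\tau)$, the pair $\rho^\nu=\tilde\rho+\nu$, $u^\nu=\tilde u$ solves \eqref{NS}--\eqref{BC} with energy equality for the bounded force
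\[
f^\nu=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+(\nabla\tilde\pi-\nu\Delta\tilde u)/\rho^\nu .
\]
Continue it to $(\tau,T)$ as a weak solution with force $f$. As $\nu\to0$ we have $\nu\Delta\tilde u/\sqrt{\rho^\nu}\to0$ uniformly. So \eqref{cav}, \eqref{exp} and dominated convergence give
\begin{align*}
\limsup_{\nu\to0}\delta&\le C|O_\eta|^{1/2}+C_1R\tau+C'\tau^2,\\
\liminf_{\nu\to0}e_*&\ge\tau\|\xi1_{\Omega\setminus O_\eta}\|_*-C'\tau^2,
\end{align*}
where $C'$ does not depend on $\eta$ or $\tau$. Choosing first $\tau$ and then $\eta$ small, we get $\liminf_{\nu\to0}(e_*-N\delta)>0$.
\end{proof}

Our last result shows that convergence itself can fail, and not only the estimate.

\begin{theorem}\label{T6}
For every $\Omega$ and every fixed $\alpha\ge0$, there are $T>0$, a $C^\infty$ Euler flow with $f=0$, and a family of weak solutions with the following properties. The forces $f^\nu$ vanish, the data are smooth, $\nu\le\rho_0^\nu\le C$, and $\delta\to0$ as $\nu\to0$. Nevertheless $\liminf_{\nu\to0}e_*>0$, and for no $t\in(0,T]$ does $\rho^\nu(t)$ converge to $\rho(t)$ in distributions.
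\end{theorem}

\begin{proof}
\textbf{Step 1: A spinning drop.} We use an affine motion; see \cite{Si} for such flows. Let $B\Subset\Omega$ be a ball, which we centre at the origin. Let $\rho_0=\varrho(|x|)\ge0$ be smooth and positive exactly on $B$. Put $Wx=e_3\times x$ and solve
\[
A''=\Theta A^{-\top},\qquad\Theta=\frac{\tr[(A'A^{-1})^2]}{|A^{-1}|^2},\qquad A(0)=I,\quad A'(0)=W,
\]
where $|\cdot|$ is the Frobenius norm. Then $(\log\det A)''=0$ and $\tr W=0$, so $\det A=1$. For small $T$, the formulas
\[
u=A'A^{-1}x,\qquad\rho=\varrho(|A^{-1}x|),\qquad\pi=\Theta\int_{|A^{-1}x|}^\infty s\varrho(s)\,ds
\]
solve the equations in \eqref{E} with $f=0$. We cut off the vector potential $\frac13u\times x$ away from the support of $\rho$, so that $u=0$ near $\partial\Omega$. Since $\Theta(0)=-2/3$ and $W^\top e_3=0$,
\begin{equation}\label{mom}
\int_\Omega\rho(t)x_3^2=|A^\top e_3|^2\int_\Omega\rho_0x_3^2=\Big(1-\frac23t^2+O(t^3)\Big)\int_\Omega\rho_0x_3^2 .
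\end{equation}
Take $T$ so small that this is less than $\int_\Omega\rho_0x_3^2$ for $0<t\le T$.

\textbf{Step 2: A cloud of droplets.} By Vitali's covering theorem, there are finitely many disjoint closed balls $B_j\subset B$, with centres $x_j$ and radii at most $1/n$, that cover $B$ up to measure $1/n$. Choose a smooth $\rho_0^n$, supported in their interiors, with $0\le\rho_0^n\le\rho_0$ and $\|\rho_0^n-\rho_0\|_1\le C/n$.

Translate each $B_j$, together with its density, with the constant velocity $Wx_j$. The distances between the centres do not decrease, because $|(I+tW)v|\ge|v|$. So slightly larger balls remain disjoint, and they stay in $\Omega$ if $T$ is small, independently of $n$. Cutting off vector potentials in these larger balls gives a smooth solenoidal field $u^n$, equal to $Wx_j$ on $B_j+tWx_j$.

With the translated density $\rho^n$, the triple $(\rho^n,u^n,0)$ is an Euler flow without force. Its pressure is zero, so it satisfies the Rayleigh--Taylor condition. All droplets move horizontally, and hence
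\begin{equation}\label{mom2}
\int_\Omega\rho^n(t)x_3^2=\int_\Omega\rho_0^nx_3^2 .
\end{equation}

\textbf{Step 3: The viscous solutions.} Take weak solutions with $\rho_0^\nu=\rho_0^n+\nu$, $u_0^\nu=u^n(0)$ and $f^\nu=0$. For fixed $n$, Theorem \ref{T3} applied to $(\rho^n,u^n,0)$ shows that $\sup_t\|\rho^\nu-\rho^n\|_1\to0$ as $\nu\to0$. Let $n=n(\nu)$ tend to infinity so slowly that this still holds and that $\nu\|u^n(0)-u_0\|_2^2\to0$.

On the support of $\rho_0^n$ we have $|u^n(0)-u_0|\le1/n$. Therefore $\delta\to0$ relative to the flow of Step 1. By \eqref{mom2}, however, $\int_\Omega\rho^\nu(t)x_3^2\to\int_\Omega\rho_0x_3^2$. The densities are uniformly bounded, so by \eqref{mom} no subsequence of $\rho^\nu(t)$ converges to $\rho(t)$ in distributions when $0<t\le T$. Lemma \ref{Ldens} then gives $\liminf_{\nu\to0}e_*>0$.
\end{proof}

\end{document}
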